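# The Łoś Theorem for Stratified Institutions via Images and Inverse Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Diaconescu's Łoś theorem for stratified institutions and of its consequences for thirteen modal and hybrid logics. Sentences are regarded as predicates on set-valued functors of models. One elementary lemma says when preservation by filtered products and factors passes to intersections, complements, images and inverse images. Modalities, nominals and @ are composites of these operations, and so are the atoms and quantifiers of the concrete logics. No earlier Łoś theorem is invoked.

## 1. Introduction

The institutions of Goguen and Burstall [9] make it possible to do model theory without fixing a logic (see [6]). Stratified institutions [3] give each model a set of states at which sentences are evaluated. In [7] Diaconescu extended the theorem of Łoś [12] to this setting. His theorem is modular: for each connective it gives conditions under which preservation by filtered products, or by filtered factors, passes from the constituents to the compound sentence. He deduced that in thirteen concrete logics every sentence is preserved by ultraproducts and ultrafactors, and hence that these logics are compact.

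The proof in [7] has several layers. It constructs filtered products of pointed models, studies their reducts, and compares two notions of preservation, in order to import the Łoś theorem for ordinary institutions [5]. Six further arguments treat modalities, nominals and @. The applications then need the filtered products of Kripke models from [8], a transfer along institution morphisms, and a check that reducts preserve and invent filtered products. For the concrete logics one can instead combine the standard translation [4] with the classical Łoś theorem. That route leaves the induction to the cited theorem, and it does not reach abstract stratified institutions, whose models need not be first order structures.

Our simplification is to define preservation for predicates on *any* set-valued functor of models, and not only on the functor of states. An intermediate stage of a satisfaction clause, such as "the edges whose target satisfies $\rho$", is not a sentence, but it is such a predicate. The clauses then break up into four operations on subsets, each handled in a few lines. The same four operations serve the abstract theorem and its applications.

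The ingredients have clear precedents. Substitution as inverse image and existential quantification as image go back to Lawvere [11]. Our lemma is an elementary version, with the two directions separated, of the categorical form of the Łoś theorem, by which ultraproducts of sets commute with finite limits, finite sums and images (see [13] and [10, §1.2]; a Łoś theorem for abstract categorical logics is in [2]). Reading a modality as a projection, and a Kripke model as a many-sorted structure, is the idea behind the standard translation. The step for quantification along an arbitrary signature morphism adapts [5, 7]. What we contribute is the reduction of the theorem of [7] to this one lemma.

### Summary and Contributions

1. We recall the definitions and examples of [7] and express the connectives by operations on predicates (Sect. 2–4).
2. We determine when these operations respect preservation (Lemma 5.1).
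3. We deduce the general Łoś theorem (Prop. 5.1), for arbitrary filters and with no added hypotheses. It covers Cor. 5.3 and Prop. 5.4–5.6 of [7].
4. We derive compactness (Cor. 5.1) and the result for all thirteen logics (Cor. 5.2). These cover Cor. 5.2 and 5.5 of [7].

Numbers in [7] refer to its arXiv version. Three statements there need small corrections, which Remark 5.1 explains. None affects the concrete logics.

## 2. Category and model theoretic preliminaries

Composition is written in diagrammatic order, and $\Rightarrow$ denotes natural transformations.

For a many-sorted finitary first order signature $\Omega$, let $\mathrm{Str}(\Omega)$ be the category of $\Omega$-structures and homomorphisms. Carriers may be empty; excluding this would change nothing below. Each sort $s$ gives a functor $M\mapsto M_s$ to $\mathbf{Set}$. So does each relation symbol $\pi$, by sending $M$ to its set of tuples $M_\pi$. A *basic functor* is a finite product of functors of these two kinds. The empty product is the constant singleton functor $1$.

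**Fact 2.1** (see e.g. [1]). *$\mathrm{Str}(\Omega)$ has direct products and directed co-limits, and basic functors preserve both.*

Indeed, both are computed carrier by carrier and relation by relation. For directed co-limits this works because finitely many elements, and finitely many equalities between them, always come from a common stage. Finite products of sets commute with both constructions.

**Definition 2.1** (Compactness). A satisfaction relation between models and sentences is *m-compact* when a set of sentences has a model whenever all its finite subsets do. It is *compact* when each consequence of a set of sentences is a consequence of a finite subset.

## 3. Stratified institutions

We first recall the concept and then the examples, all from [7].

### 3.1. The concept

**Definition 3.1.** A *stratified institution* $\mathcal I$ consists of

- a category $\mathit{Sign}$ of signatures, with functors $\mathit{Sen}\colon \mathit{Sign}\to\mathbf{Set}$ and $\mathit{Mod}\colon \mathit{Sign}^{\mathrm{op}}\to\mathbf{CAT}$;
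- for each signature $\Sigma$, a functor of *states* $[\![-]\!]_\Sigma\colon \mathit{Mod}(\Sigma)\to\mathbf{Set}$;
- for each $\chi\colon\Sigma\to\Sigma'$, a natural transformation $[\![-]\!]_\chi\colon [\![-]\!]_{\Sigma'}\Rightarrow \mathit{Mod}(\chi);[\![-]\!]_\Sigma$, compatibly with composition;
- a relation $M\models^w\rho$ between $\Sigma$-models $M$, states $w\in[\![M]\!]_\Sigma$ and $\Sigma$-sentences $\rho$, such that

$$M'\models^{w'}\mathit{Sen}(\chi)(\rho)\quad\text{if and only if}\quad \mathit{Mod}(\chi)(M')\models^{[\![M']\!]_\chi(w')}\rho .$$

As in [7], satisfaction is assumed to be invariant under model isomorphisms.

When $\mathit{Mod}(\chi)(M')=M$, we call $M$ the *reduct* of $M'$, and $M'$ an *expansion* of $M$.

The *local* semantics $\mathcal I^\sharp$ has as models the pairs $(M,w)$, which satisfy $\rho$ when $M\models^w\rho$. In the *global* semantics $\mathcal I^*$, a model $M$ satisfies $\rho$ when $M\models^w\rho$ for all states $w$. The latter is an institution when the maps $[\![M']\!]_\chi$ are surjective, but we shall not need this.

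### 3.2. Examples

We list the components of each model so that its many-sorted signature is visible. Sentences are built from atoms by $\wedge$, $\neg$ and the further connectives indicated, whose semantics is recalled in Sect. 4. A quantifier extends the signature by one variable, which is a new constant or a new nominal.

**Example 3.1** (MPL, MFOL, HPL, HFOL, MMPL, MMFOL, MHPL, MHFOL). A model has a set $W$ of worlds, which are its states, and a relation $M_\lambda\subseteq W^{n+1}$ for each modality $\langle\lambda\rangle$. The first four logics have a single binary relation, and the last four have any family of relations.

- In the propositional logics, each atom $\pi$ is interpreted by a set $M_\pi\subseteq W$.
- In the first order logics there is a carrier $D$ shared by all worlds.[^1] Constants denote elements of $D$, the other function symbols denote maps $W\times D^n\to D$, and predicate symbols denote relations $M_\pi\subseteq W\times D^n$. The atom $\pi(t_1,\dots,t_n)$ holds at $w$ when $w$, followed by the values of the terms at $w$, is in $M_\pi$. One may quantify over $D$.
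- The hybrid logics (those with an H) also have nominals $i$ denoting worlds, the sentences $i\text{-sen}$ and $@_i\rho$, and quantification over nominals.

**Example 3.2** (OFOL, MOFOL, HOFOL, HMOFOL). A signature is a single-sorted first order signature together with a finite set $X$ of variables. Models are first order structures. If $D$ is the carrier, the states are the valuations in $D^X$. Atoms are the usual ones and may contain variables from $X$. One may quantify over $D$.

In MOFOL each predicate symbol $\pi$ of positive arity is also a modality, whose relation is $(M_\pi)^X$, read coordinatewise as a relation on $D^X$. In HOFOL each constant is also a nominal, denoting the corresponding constant valuation. HMOFOL has both features.

**Example 3.3** (HHPL). A model has a set $W^1$ of upper worlds, which are its states, and a shared set $W^0$ of lower worlds. It interprets nominals of both sorts and has relations

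$$M_{\lambda^1}\subseteq W^1\times W^1,\qquad M_{\lambda^0}\subseteq W^1\times W^0\times W^0,\qquad M_\pi\subseteq W^1\times W^0 .$$

Each $u\in W^1$ thus determines an HPL-model $M^u$ on $W^0$. Sentences are formed as in HPL over the upper layer, with quantification over nominals of either sort. The atoms are the HPL-sentences of the lower layer. Such an atom holds at $u$ when it holds at every world of $M^u$.

In all thirteen logics the model homomorphisms are the many-sorted homomorphisms of the listed structure. Hence:

**Fact 3.1.** *In each example, $\mathit{Mod}(\Sigma)$ is a category $\mathrm{Str}(\Omega)$. The functor of states and the relations of the modalities are basic functors.*

[^1]: We count $D$ and the constants as part of the model even when $W=\emptyset$. This convention is harmless. If almost all factors of an ultraproduct have no worlds, then neither does the ultraproduct. Otherwise the factors without worlds can be discarded.

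## 4. The logic of stratified institutions through predicates

**Definition 4.1** (Predicates). A *predicate* $A$ on a functor $S\colon\mathcal C\to\mathbf{Set}$ assigns to each object $M$ a subset $A(M)\subseteq S(M)$. No compatibility with arrows is required.

Intersections, the complement $A^c$ and the full predicate $\top$ are defined object by object. So are the *image* $f[A]$ and the *inverse image* $f^{-1}B$ under a natural transformation $f\colon S\Rightarrow T$, where $B$ is a predicate on $T$.

We identify a $\Sigma$-sentence $\rho$ with the predicate $\rho(M)=\{w\mid M\models^w\rho\}$ on $[\![-]\!]_\Sigma$.

**Definition 4.2** (Extractions [7]). A *frame extraction* gives for each $\Sigma$ a functor $\mathit{Fr}_\Sigma$ from $\Sigma$-models to the structures of a single-sorted relational signature. Its composite with the carrier functor must be $[\![-]\!]_\Sigma$. A *nominals extraction* $\mathit{Nm}_\Sigma$ is the same for a signature of constants. (Lax naturality in $\Sigma$, also required in [7], is not used here.)

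**Definition 4.3** (Connectives [7]). The following notations stand for any sentence with the stated semantics.

- $\rho_1\wedge\rho_2$ is the predicate $\rho_1\cap\rho_2$, and $\neg\rho$ is $\rho^c$.
- $M\models^w\langle\lambda\rangle(\rho_1,\dots,\rho_n)$ when there is $(w,w_1,\dots,w_n)\in \mathit{Fr}_\Sigma(M)_\lambda$ with $M\models^{w_m}\rho_m$ for $1\le m\le n$.
- $M\models^w i\text{-sen}$ when $w=\mathit{Nm}_\Sigma(M)_i$.
- $M\models^w @_i\rho$ when $\rho$ holds in $M$ at $\mathit{Nm}_\Sigma(M)_i$.
- For $\chi\colon\Sigma\to\Sigma'$, $M\models^w(\exists\chi)\rho$ when $M'\models^{w'}\rho$ for some expansion $M'$ of $M$ and some state $w'$ with $[\![M']\!]_\chi(w')=w$.

Let $R$ be the functor $M\mapsto \mathit{Fr}_\Sigma(M)_\lambda$, with coordinate maps $r_0,\dots,r_n\colon R\Rightarrow[\![-]\!]_\Sigma$. Let $e\colon 1\Rightarrow[\![-]\!]_\Sigma$ and $c\colon[\![-]\!]_\Sigma\Rightarrow[\![-]\!]_\Sigma$ be the constant maps with value $\mathit{Nm}_\Sigma(M)_i$. They are natural because homomorphisms preserve constants. Definition 4.3 now reads as follows.

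**Fact 4.1.**

$$\langle\lambda\rangle(\rho_1,\dots,\rho_n)=r_0\big[r_1^{-1}\rho_1\cap\dots\cap r_n^{-1}\rho_n\big],\qquad i\text{-sen}=e[\top],\qquad @_i\rho=c^{-1}\rho. \tag{1}$$

*Moreover, if $B$ is the image of $\rho$ under $[\![-]\!]_\chi$, then*

$$\big((\exists\chi)\rho\big)(M)=\bigcup\{B(M')\mid M'\text{ is an expansion of }M\}. \tag{2}$$

## 5. Ultraproducts in stratified institutions

This section has three parts:

1. We recall filtered products and fix notation for their elements.
2. We prove the preservation lemma for predicates.
3. We apply it to stratified institutions, to compactness, and to the examples.

### 5.1. Filtered products and their sections

All filters are proper. Given a filter $F$ over $I$, *almost all $j$* means all $j$ in some member of $F$. For $J\in F$ put $F|_J=\{K\in F\mid K\subseteq J\}$. A class $\mathcal F$ of filters is *closed under reductions* when $J\in F\in\mathcal F$ implies $F|_J\in\mathcal F$.

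**Definition 5.1** ([5, 7]). An *$F$-product* $\mu$ of objects $(M_j)_{j\in I}$ consists of

- direct products $(p_{J,j}\colon M_J\to M_j)_{j\in J}$, for $J\in F$, and
- a co-limit $(\mu_J\colon M_J\to M_F)_{J\in F}$ of the directed diagram of projections between them.

It is an *ultraproduct* when $F$ is an ultrafilter.

Any two $F$-products of a family are isomorphic, compatibly with all these arrows. For $J\in F$, the part of $\mu$ indexed by $F|_J$ is cofinal. It is therefore an $F|_J$-product $\mu|_J$ of $(M_j)_{j\in J}$, with the same vertex $M_F$.

**Definition 5.2.** Fix a class $\mathcal F$ of filters. An *$\mathcal F$-product* is an $F$-product with $F\in\mathcal F$.

- A functor *preserves $\mathcal F$-products* when it maps each $F$-product with $F\in\mathcal F$, projections included, to an $F$-product.
- It *preserves products* when it preserves the direct products $M_J$ occurring in $\mathcal F$-products. This follows from preserving $\mathcal F$-products, and also from preserving all direct products.
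- A functor $G$ *invents $\mathcal F$-products* when, for each $F$-product $\mu$ with $F\in\mathcal F$ and each $M'$ with $G(M')=M_F$, there are $J\in F$ and an $F|_J$-product with vertex $M'$ that $G$ maps to $\mu|_J$.
- A stratified institution *has $\mathcal F$-products* when each $\mathit{Mod}(\Sigma)$ does. They are *concrete* when each $[\![-]\!]_\Sigma$ preserves them.

Let $\mu$ be an $\mathcal F$-product in $\mathcal C$ and let $S\colon\mathcal C\to\mathbf{Set}$ be a functor. A *section* of $S$ over $J\in F$ is an element $k\in S(M_J)$. Its *components* and its *class* are

$$k_j=S(p_{J,j})(k)\in S(M_j),\qquad [k]=S(\mu_J)(k)\in S(M_F).$$

Restricting $k$ to a smaller member of $F$ changes neither its class nor the remaining components. For a natural transformation $f\colon S\Rightarrow T$ we have

$$f(k)_j=f(k_j),\qquad [f(k)]=f([k]).$$

The usual descriptions of products and directed co-limits of sets give:

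**Fact 5.1.**

1. *If $S$ preserves products, then each family $(a_j\in S(M_j))_{j\in J}$ with $J\in F$ is the family of components of exactly one section over $J$.*
2. *If $S$ preserves $\mathcal F$-products, then each element of $S(M_F)$ is the class of a section, and sections with the same class have almost all components equal.*

### 5.2. Preservation of predicates

A predicate $A$ on $S$ *holds along* a section $k$ when $k_j\in A(M_j)$ for almost all $j$. After restricting $k$, we may assume this for all its components.

**Definition 5.3.** A predicate $A$ on $S$ is

- *preserved by $\mathcal F$-products* when, in every $\mathcal F$-product, $[k]\in A(M_F)$ for each section $k$ along which $A$ holds;
- *preserved by $\mathcal F$-factors* when, in every $\mathcal F$-product, each element of $A(M_F)$ is the class of some section along which $A$ holds.

For sentences this is exactly Dfn. 5.6 of [7]. By Fact 5.1(2), when $S$ preserves $\mathcal F$-products, preservation by $\mathcal F$-factors is equivalent to the plain converse of the first condition:

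$$[k]\in A(M_F)\quad\text{implies that}\quad A\text{ holds along }k. \tag{3}$$

**Lemma 5.1.** *Let $f\colon S\Rightarrow T$ be natural, let $A,A_1,\dots,A_n$ ($n\ge0$) be predicates on $S$, and let $B$ be a predicate on $T$. Each predicate in the table inherits preservation from its arguments under the condition shown.*

| | by $\mathcal F$-products | by $\mathcal F$-factors |
|---|---|---|
| $A_1\cap\dots\cap A_n$ | always | $S$ preserves $\mathcal F$-products |
| $f^{-1}B$ | always | $S,T$ preserve $\mathcal F$-products |
| $f[A]$ | $S,T$ preserve products | always |

*Suppose $S$ preserves $\mathcal F$-products. If $A$ is preserved by $\mathcal F$-factors, then $A^c$ is preserved by $\mathcal F$-products. If $A$ is preserved by $\mathcal F$-products and $\mathcal F$ consists of ultrafilters, then $A^c$ is preserved by $\mathcal F$-factors.*

*Proof.* *Intersection.* It holds along $k$ if and only if every $A_m$ does, and it contains $[k]$ if and only if every $A_m$ does. Apply Dfn. 5.3 for products and (3) for factors.

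*Inverse image.* The predicate $f^{-1}B$ holds along $k$ if and only if $B$ holds along $f(k)$. It contains $[k]$ if and only if $B$ contains $[f(k)]$. Apply Dfn. 5.3 and (3) again.

*Image.* For products, let $l$ be a section of $T$ over $J$ with all components in $f[A]$. Choose $a_j\in A(M_j)$ with $f(a_j)=l_j$. By Fact 5.1(1), the $a_j$ are the components of a section $k$, and $f(k)=l$. Since $[k]$ lies in $A$, the class $[l]=f([k])$ lies in $f[A]$.

For factors, each element of $f[A](M_F)$ has the form $f([k])=[f(k)]$ with $A$ holding along $k$. Then $f[A]$ holds along $f(k)$.

*Complement.* If $A^c$ holds along $k$, then $A$ does not, so $[k]\notin A(M_F)$ by (3). For the second claim, if $[k]\notin A(M_F)$ then $A$ does not hold along $k$. As $F$ is an ultrafilter, $A^c$ does. This is (3) for $A^c$. ∎

The case $n=0$ says that $\top$ is preserved in both senses on any functor that preserves $\mathcal F$-products, in particular on $1$.

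### 5.3. The Łoś theorem and its consequences

**Proposition 5.1** (Łoś theorem). *Let $\mathcal I$ be a stratified institution with $\mathcal F$-products. Each sentence in the table inherits preservation from its immediate constituents under the condition shown. In the last row $\mathcal F$ is assumed closed under reductions.*

| | by $\mathcal F$-products | by $\mathcal F$-factors |
|---|---|---|
| $\rho_1\wedge\rho_2$ | always | $\mathcal F$-products are concrete |
| $\langle\lambda\rangle(\rho_1,\dots,\rho_n)$ | $\mathit{Fr}_\Sigma$ preserves products | $\mathit{Fr}_\Sigma$ preserves $\mathcal F$-products |
| $i\text{-sen}$ | $\mathit{Nm}_\Sigma$ preserves products | always |
| $@_i\rho$ | always | $\mathit{Nm}_\Sigma$ preserves $\mathcal F$-products |
| $(\exists\chi)\rho$ | $\mathcal F$-products are concrete and $\mathit{Mod}(\chi)$ preserves them | $\mathit{Mod}(\chi)$ invents $\mathcal F$-products |

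*Suppose the $\mathcal F$-products are concrete. If $\rho$ is preserved by $\mathcal F$-factors, then $\neg\rho$ is preserved by $\mathcal F$-products. If $\rho$ is preserved by $\mathcal F$-products and $\mathcal F$ consists of ultrafilters, then $\neg\rho$ is preserved by $\mathcal F$-factors.*

*Proof.* Conjunction and negation are cases of Lemma 5.1. By Fact 2.1, if $\mathit{Fr}_\Sigma$ preserves products or $\mathcal F$-products, then so do $R$ and $[\![-]\!]_\Sigma$. Likewise $[\![-]\!]_\Sigma$ inherits either property from $\mathit{Nm}_\Sigma$. The three middle rows are therefore Lemma 5.1 applied to (1).

For the last row, let $B$ be as in (2). In either column, $B$ inherits the preservation property of $\rho$, because it is an image of $\rho$.

*Factors.* Let $(\exists\chi)\rho$ hold at a state $w$ of $M_F$, so that $w\in B(M')$ for an expansion $M'$ of $M_F$. By invention, $M'$ is the vertex of an $F|_J$-product whose reduct is $\mu|_J$. Hence $w=[k]$ for a section $k$ along which $B$ holds. By (2), $(\exists\chi)\rho$ holds along $k$.

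*Products.* Let $k$ be a section over $J$ whose components all satisfy $(\exists\chi)\rho$. Choose expansions $M'_j$ of $M_j$ with $k_j\in B(M'_j)$, and take an $F|_J$-product of them, with vertex $M'$. Its reduct is an $F|_J$-product of $(M_j)_{j\in J}$, hence isomorphic to $\mu|_J$. As satisfaction is invariant under isomorphisms, we may assume that the reduct is $\mu|_J$. Now $B$ holds along $k$, so $[k]\in B(M')$. By (2), $(\exists\chi)\rho$ holds at $[k]$. ∎

When $\mathcal F$ is the class of all ultrafilters, we speak of preservation by *ultraproducts* and by *ultrafactors*.

**Corollary 5.1.** *Let $\mathcal I$ have concrete ultraproducts, and let all its sentences be preserved by ultraproducts. Then $\mathcal I^\sharp$ and $\mathcal I^*$ are m-compact. If all sentences are also preserved by ultrafactors, then both are compact.*

*Proof.* We use the classical argument. Let $I$ be the set of finite subsets of a set $E$ of $\Sigma$-sentences. The sets $\{j\in I\mid\rho\in j\}$, for $\rho\in E$, have the finite intersection property, so they lie in an ultrafilter $F$.

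Suppose each $j\in I$ has a local model $(M_j,w_j)$. Let $k$ be the section with components $w_j$. Every $\rho\in E$ holds along $k$, and hence at $[k]$.

Suppose each $j\in I$ has a global model $M_j$. Every $\rho\in E$ holds along every section, and hence at every state of $M_F$.

Finally, suppose no $j\in I$ entails $\rho_0$, in one of the two semantics. In the corresponding construction, choose $M_j$ and a state $w_j$ so that in addition $\rho_0$ fails at $w_j$. By (3), $\rho_0$ fails at the class of the section with components $w_j$. So $E$ does not entail $\rho_0$. ∎

**Corollary 5.2.** *Let $\mathcal I$ be any of* MPL, MFOL, HPL, HFOL, MMPL, MHPL, MMFOL, MHFOL, HHPL, OFOL, MOFOL, HOFOL, HMOFOL. *Every sentence of $\mathcal I$ is preserved by ultraproducts and by ultrafactors. Both $\mathcal I^\sharp$ and $\mathcal I^*$ are m-compact and compact.*

*Proof.* By Facts 2.1 and 3.1, $\mathcal I$ has concrete ultraproducts. By Cor. 5.1 it is enough to prove the first claim.

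Fix $\Sigma$. Call a predicate on a basic functor on $\mathit{Mod}(\Sigma)$ *good* when it is preserved by ultraproducts and by ultrafactors. By Fact 2.1 and Lemma 5.1, the good predicates include $\top$. They are closed under finite intersections, complements, and images and inverse images under natural transformations between basic functors.

Let $\Sigma'$ extend $\Sigma$ by finitely many quantified variables. A $\Sigma'$-model is a $\Sigma$-model $M$ with an assignment $v\in V(M)$, where $V$ is a finite product of carrier functors. A $\Sigma'$-sentence is thus a predicate on the basic functor $[\![-]\!]_\Sigma\times V$. We show that it is good, by induction on the sentence and for all $\Sigma'$ at once.

- A relation $M_\pi$ is a good predicate on its product of carriers, being the image of $\top$ under the inclusion. An atom is the inverse image of this predicate under the map sending $(w,v)$ to the tuple of arguments. That map is natural because homomorphisms commute with terms.
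- Conjunction and negation are intersection and complement.
- Modalities, $i\text{-sen}$ and $@_i$ are given by (1), with $v$ carried along unchanged. That is, we use the maps $r_m\times\mathrm{id}_V$, $e(v)=(\bar\imath,v)$ and $c(w,v)=(\bar\imath,v)$, where $\bar\imath$ is the state denoted by $i$ in $(M,v)$.
- $(\exists x)\rho$, for either kind of variable, is the image of $\rho$ under the projection that forgets the value of $x$.

Only the atoms of HHPL remain. A sentence of the lower layer is a predicate on $W^1\times W^0\times V$. It is good by the same four steps, with the upper world $u$ carried along like $v$. For the modality one uses the maps $r_m(u,w_0,w_1,v)=(u,w_m,v)$ on $M_{\lambda^0}\times V$. As an atom of the upper layer, such a sentence $\rho$ denotes $(q[\rho^c])^c$, where $q$ forgets the lower world. This is good too.

Taking $\Sigma'=\Sigma$ completes the proof. ∎

**Remark 5.1.** Our statements correct the arXiv version of [7] at three points.

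1. The conclusion of its Prop. 5.6(4) says "products" where its proof, and our table, have "factors".

2. In its Cor. 5.3 the ultrafilter hypothesis is attached to item 3, whereas item 2 is the one that needs it. To see this, take two one-world MPL-models with $\pi$ true in just one. The atom $\pi$ is preserved by filtered products. The direct product satisfies $\neg\pi$, but one factor does not.

3. Its Cor. 5.2(1) asserts global m-compactness without concreteness. Its proof, like ours, needs just that every state of an ultraproduct be the class of a section, and this cannot simply be dropped. Take one signature whose category of models is the complete chain $0<1<\dots<\omega$. Put $[\![n]\!]=\{a\}$ for finite $n$ and $[\![\omega]\!]=\{a,b\}$, with inclusions as maps. For finite $m$, let $\rho_m$ hold at $(M,w)$ when $M\ge m$ and $w=a$. Since $M_F=\sup_{J\in F}\inf_{j\in J}M_j$, each $\rho_m$ is preserved by all filtered products. Any finitely many of the $\rho_m$ have a global model, but the whole set has none.

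## 6. Conclusions

The Łoś theorem for stratified institutions follows from the behaviour of four operations on predicates, with one further step for quantification along an arbitrary signature morphism. The hypotheses on frames and nominals in [7] can be read off the table of Lemma 5.1. In the concrete logics even the further step disappears, because their quantifiers are images under projections. The argument needs no filtered products of pointed models and no transfer along institution morphisms. It also gives compactness of global consequence, in addition to the compactness properties stated in [7].

## References

[1] J. Adámek and J. Rosický. *Locally Presentable and Accessible Categories*. Cambridge University Press, 1994.

[2] M. Aiguier, I. Bloch and R. Pascual. Ultraproducts in abstract categorical logics. Preprint.

[3] M. Aiguier and R. Diaconescu. Stratified institutions and elementary homomorphisms. *Information Processing Letters* 103:5–13, 2007.

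[4] P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

[5] R. Diaconescu. Institution-independent ultraproducts. *Fundamenta Informaticae* 55:321–348, 2003.

[6] R. Diaconescu. *Institution-independent Model Theory*. Birkhäuser, 2008.

[7] R. Diaconescu. Implicit Kripke semantics and ultraproducts in stratified institutions. *Journal of Logic and Computation*, doi:10.1093/logcom/exw018. arXiv:1602.05373, 2016.

[8] R. Diaconescu and P. Stefaneas. Ultraproducts and possible worlds semantics in institutions. *Theoretical Computer Science* 379:210–230, 2007.

[9] J. Goguen and R. Burstall. Institutions: abstract model theory for specification and programming. *Journal of the ACM* 39:95–146, 1992.

[10] P. J. Haine. Classifying anima of condensed ∞-categories of points. arXiv:2602.21330, 2026.

[11] F. W. Lawvere. Adjointness in foundations. *Dialectica* 23:281–296, 1969.

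[12] J. Łoś. Quelques remarques, théorèmes et problèmes sur les classes définissables d'algèbres. In *Mathematical Interpretation of Formal Systems*, 98–113. North-Holland, 1955.

[13] M. Makkai. Stone duality for first order logic. *Advances in Mathematics* 65:97–170, 1987.
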